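# Higher Nash blowups are eventually smooth where they are finite, and the higher Nobile theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yasuda proved that, in characteristic zero, the $n$-th Nash blowup of a curve is smooth for $n\gg0$. We extend this to every dimension: for $n\gg0$, the $n$-th Nash blowup is smooth at every point that is isolated in its fibre. We also prove the higher Nobile theorem: for any $n\ge1$, the $n$-th Nash blowup is an isomorphism only if the variety is smooth. The latter holds for all varieties in characteristic zero and for all normal varieties in any characteristic.

## 1. Introduction

Let $X$ be an integral variety of dimension $d\ge1$ over an algebraically closed field $k$. Points are closed unless stated otherwise. The $n$-th Nash blowup $\pi_n:\mathrm{Nash}_n(X)\to X$ parametrizes the $n$-th infinitesimal neighbourhoods of smooth points and their limits [Y1].

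### Previous results

*Smoothness for large $n$.* In characteristic zero, Yasuda proved that $\mathrm{Nash}_n(X)$ is smooth for $n\gg0$ when $X$ is a curve [Y1]. He extended this to varieties whose analytic branches are products of curves [Y2]. His conjecture that it holds for all $X$ is false: Toh-Yama showed that every higher Nash blowup of the $A_3$ surface singularity is singular [T].

*The higher Nobile problem.* Nobile proved in characteristic zero that $\pi_1$ is an isomorphism only if $X$ is smooth [N]. Duarte and Núñez-Betancourt proved this for normal $X$ in any characteristic [DN1]. For $n\ge2$ the statement was known in special cases:

- normal toric varieties [D1, DN2];
- normal hypersurfaces [D2, DN1];
- tame finite quotient singularities [DN1];
- toric curves in characteristic zero [CDG];
- the graded case, and the case $n=2$ in characteristic zero, treated by Saoji [S].

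### New results

**Theorem A.** *Let $X$ be a variety of any dimension in characteristic zero. There is $n_0$ such that, for all $n\ge n_0$, $\mathrm{Nash}_n(X)$ is smooth at every point that is isolated in its fibre over $X$. In particular, for $n\ge n_0$:*

1. *the image in $X$ of the singular locus of $\mathrm{Nash}_n(X)$ has codimension at least two;*
2. *if $\pi_n$ is finite, then $\mathrm{Nash}_n(X)$ is smooth and is the normalization of $X$.*

For a curve $\pi_n$ is always finite, so the case $d=1$ is Yasuda's desingularization theorem. Theorem A assumes nothing about the type of the singularities. The restriction to isolated points cannot be dropped, by [T]. Neither can the characteristic assumption, since every $\pi_n$ is an isomorphism for the cusp in characteristic $2$ or $3$ [Y1]. We do not determine the optimal $n_0$.

**Theorem B.** *Let $n\ge1$.*

1. *In characteristic zero, $\pi_n$ is an isomorphism if and only if $X$ is smooth.*
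2. *In any characteristic, if $X$ is normal, then the fibre of $\pi_n$ over every singular point has positive dimension.*

The same cusp shows that normality cannot be omitted in (2).

Apart from standard facts, the only outside input is Liu and Xu's characterization of smooth points by normalized volume. It is stated in Section 5 and is used only for Theorem A.

## 2. Jets and Wronskians

Both theorems are local on $X$, so let $X=\operatorname{Spec}R$, with function field $K$. Let $\nu:Y=\operatorname{Spec}\tilde R\to X$ be the normalization. Fix $0\ne h\in R$ with $h\tilde R\subset R$. For multi-indices $\alpha\in\mathbb N^d$, put
$$N_n=\#\{|\alpha|\le n\}=\binom{n+d}{d},\qquad c_n=\sum_{|\alpha|\le n}\alpha_1=\frac{nN_n}{d+1}.$$

A separating transcendence basis $x=(x_1,\dots,x_d)$ of $K$ gives Hasse derivatives $\partial^{[\alpha]}$, equal to $\partial^\alpha/\alpha!$ in characteristic zero. These define a ring homomorphism
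$$j:K\to K[[z_1,\dots,z_d]],\qquad j(g)=\sum_\alpha\partial^{[\alpha]}(g)\,z^\alpha .$$
If $x$ is a system of étale coordinates at a smooth, possibly non-closed, point of a model of $K$, then the $\partial^{[\alpha]}$ preserve its local ring.

For a ring $R\subset B\subset K$, let $P_n(B)$ be the $B$-span of $j(R)$ in $K[z]/(z)^{n+1}$. It is the module of principal parts $B\otimes_RP^n_R$ modulo torsion. Hence it is finitely generated and spans $K[z]/(z)^{n+1}$ over $K$. Under the pairing for which $(\partial^{[\alpha]})$ and $(z^\alpha)$ are dual bases, its $B$-dual is
$$M_n(B)=\{D\in \mathrm{Diff}^{\le n}(K): D(R)\subset B\}.$$

For $g=(g_1,\dots,g_{N_n})\in K^{N_n}$, define the Wronskians
$$w_n(g)=\det\big(\partial^{[\alpha]}g_i\big)_{|\alpha|\le n,\ i},\qquad W_n(g)=w_n(g)\,(dx_1\wedge\dots\wedge dx_d)^{\otimes c_n}.$$
A change of coordinates with Jacobian matrix $J$ acts on $K[z]/(z)^{n+1}$ with determinant $\prod_{m\le n}\det \mathrm{Sym}^mJ=(\det J)^{c_n}$. So the pluricanonical form $W_n(g)$ does not depend on $x$. On a smooth model it is regular wherever the $g_i$ are.

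By [Y1, Prop. 1.8], $\mathrm{Nash}_n(X)$ is the closure of $X_{\rm sm}$ in the Grassmannian of rank $N_n$ quotients of $P^n_R$. Thus for $\zeta\in\mathrm{Nash}_n(X)$, the module $P_n(\mathcal O_\zeta)$ has a basis $j(f_1),\dots,j(f_{N_n})$ with $f_i\in R$. Let $D_1,\dots,D_{N_n}$ be the dual basis. These remain bases of $P_n(B)$ and $M_n(B)$ for every ring $\mathcal O_\zeta\subset B\subset K$. Moreover,
$$D_i(R)\subset\mathcal O_\zeta,\qquad D=\sum_iD(f_i)D_i,\qquad \frac{W_n(g)}{W_n(f)}\in\mathcal O_\zeta \tag{2.1}$$
for all $D\in\mathrm{Diff}^{\le n}(K)$ and all $g\in R^{N_n}$.

Let $U_n\subset Y$ be the domain of definition of the birational map $\varphi_n:Y\dashrightarrow\mathrm{Nash}_n(X)$. Given $y\in U_n$, we always write $S=\mathcal O_{Y,y}$ and choose $f$ and the $D_i$ as above for $\zeta=\varphi_n(y)$.

**Lemma 2.1.** *For $y\in U_n$, we have $0\le\operatorname{div}W_n(f)\le N_n\operatorname{div}h$ on $\operatorname{Spec}S$. If $\nu$ is unramified in codimension one, then $\operatorname{div}W_n(f)=0$.*

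*Proof.* The divisor is effective because $Y$ is smooth in codimension one. At the generic point of a prime divisor, choose étale coordinates $x_i\in\tilde R$. The monomials $x^\alpha$ with $|\alpha|\le n$ have $w_n=\pm1$. Multiplication by $j(h)$ has determinant $h^{N_n}$, so the elements $hx^\alpha\in R$ have $w_n=\pm h^{N_n}$. Now apply (2.1). If $\nu$ is unramified at this generic point, we can take $x_i\in R$ and omit $h$. ∎

The next lemma adapts Yasuda's separation of branches [Y1].

**Lemma 2.2.** *If $\zeta\in\mathrm{Nash}_n(X)$ is isolated in its fibre, then $\zeta=\varphi_n(y)$ for some $y\in U_n$. There is $n_1$, depending only on $X$, such that if moreover $n\ge n_1$ and $d\varphi_n$ is injective at $y$, then $\mathcal O_\zeta=\mathcal O_{Y,y}$.*

*Proof.* Let $Z$ be the normalization of $\mathrm{Nash}_n(X)$. A point of $Z$ above $\zeta$ is isolated in its fibre over $Y$. By Zariski's main theorem, $Z\to Y$ is an isomorphism over a neighbourhood of its image $y$. So $y\in U_n$ and $\varphi_n(y)=\zeta$. Distinct points of $Z$ above $\zeta$ give distinct points $y$.

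We show that $\varphi_n$ is injective on $U_n$ for large $n$. Let $\zeta=\varphi_n(y)$ and $o=\nu(y)$. Let $\mathfrak a$ be the kernel of the surjective ring homomorphism
$$j:R\to P_n(\mathcal O_\zeta)\otimes_{\mathcal O_\zeta} k=P_n(S)\otimes_S k .$$
It has colength $N_n$. If $g_0,\dots,g_n\in\tilde R$ vanish at $y$, then $j(h)\prod_i(j(g_i)-g_i)\in(z)^{n+1}$. Expanding the product gives $hg_0\cdots g_n\in\mathfrak a$. Thus $h\mathfrak m_y^{n+1}\subset\mathfrak a$, where $\mathfrak m_y\subset\tilde R$ is the ideal of $y$. In the same way, $\mathfrak m_o^{n+1}\subset\mathfrak a$.

If also $\zeta=\varphi_n(y')$ with $y'\ne y$, then $\mathfrak m_y^{n+1}+\mathfrak m_{y'}^{n+1}=\tilde R$, so $h\in\mathfrak a$. By Noether normalization, $R/hR$ is generated by some number $C$ of elements over a polynomial ring in $d-1$ variables. Therefore
$$N_n\le\dim_kR/(hR+\mathfrak m_o^{n+1})\le C\binom{n+d-1}{d-1},$$
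which fails for all $n$ beyond some $n_1$.

For such $n$, there is exactly one point of $Z$ above an isolated $\zeta$. Hence $\mathcal O_{Y,y}$ is finite over $\mathcal O_\zeta$. If $d\varphi_n$ is injective at $y$, the two rings coincide by Nakayama's lemma. ∎

**Lemma 2.3.** *Assume $\operatorname{char}k=0$. Let $\rho=\sum r_i\partial_i$ be a derivation of $K$ preserving $B$. If $F\in P_m(B)$ is a form of degree $m\ge1$ in $z$, then $\sum r_i\,\partial F/\partial z_i\in P_{m-1}(B)$.*

*Proof.* Let $\rho$ act on the coefficients of $K[[z]]$. The derivation $\sum r_i\,\partial/\partial z_i-\rho$ kills $j(K)$ and preserves $B$. It therefore induces a map $P_m(B)\to P_{m-1}(B)$. Apply this map to $F$, noting that $\rho F\in(z)^m$. ∎

## 3. From order $n$ to order one

In this section the characteristic is arbitrary. We encode all Wronskians in one subadditive function on $\mathbb N^d$. This use of initial terms is borrowed from the theory of Okounkov bodies; compare [WN].

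**Lemma 3.1.** *Let $\lambda:\mathbb N^d\to\mathbb R$ satisfy $\lambda(\alpha+\beta)\le\lambda(\alpha)+\lambda(\beta)$. Let $\mu_m$ be the mean of $\lambda$ on $\{|\alpha|=m\}$. Then $\mu_{a+b}\le\mu_a+\mu_b$. If moreover $\sum_{|\alpha|\le m}\lambda(\alpha)\ge0$ for all $m$, then $\mu_m\ge0$ for all $m$.*

*Proof.* Give each pair $(\alpha,\beta)$ with $|\alpha|=a$ and $|\beta|=b$ the weight $\prod_i\binom{\alpha_i+\beta_i}{\alpha_i}$.

For fixed $\alpha+\beta$, the weights sum to $\binom{a+b}{a}$. For fixed $\alpha$, they sum to the coefficient of $t^b$ in $\prod_i(1-t)^{-\alpha_i-1}=(1-t)^{-a-d}$, which does not depend on $\alpha$. The same holds with $\alpha$ and $\beta$ exchanged. So, after normalizing the weights, each of $\alpha$, $\beta$ and $\alpha+\beta$ is uniformly distributed. Averaging the inequality for $\lambda$ gives the first assertion.

If $\mu_r<0$ for some $r\ge1$, then $\mu_m\le\lfloor m/r\rfloor\mu_r+\max_{i<r}\mu_i\to-\infty$. The sums $\sum_{|\alpha|\le m}\lambda(\alpha)$ would then tend to $-\infty$. Finally, $\mu_0\ge0$ by assumption. ∎

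**Proposition 3.2.** *Suppose $\nu$ is unramified in codimension one, and $y\in U_n$ for some $n\ge1$. Then $Y$ is smooth at $y$, and $\nu$ is unramified at $y$.*

*Proof.* By Lemma 2.1, $W_n(f)$ has trivial divisor on $\operatorname{Spec}S$. Since $S$ is normal,
$$W_m(g)^{c_n}/W_n(f)^{c_m}\in S\qquad\text{for all } m\ge0 \text{ and } g\in R^{N_m}. \tag{3.1}$$
Choose a discrete valuation ring $O$ of $K$ dominating $S$, with valuation $v$. Fix a separating transcendence basis of $K$, and put
$$\tau_m=\min_{g\in R^{N_m}}v(w_m(g)),\qquad a=\frac{v(w_n(f))}{c_n}.$$
By (3.1), $\tau_m\ge ac_m$ for all $m$, with equality for $m=n$.

Order the monomials $z^\alpha$ first by degree and then lexicographically. The initial term of a series is its smallest nonzero term. The $O$-span $\mathcal P$ of $j(R)$ in $K[[z]]$ is a ring, and its truncations are the lattices $P_m(O)$. So we may define
$$\lambda_0(\alpha)=\min\{v(c): cz^\alpha\text{ is the initial term of an element of }\mathcal P\}\in\mathbb Z .$$
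Initial terms multiply, so $\lambda_0$ is subadditive. Elements attaining these minima for $|\alpha|\le m$ form a triangular basis of $P_m(O)$. Taking determinants gives $\sum_{|\alpha|\le m}\lambda_0(\alpha)=\tau_m$.

The function $\lambda(\alpha)=\lambda_0(\alpha)-a|\alpha|/d$ is also subadditive, and
$$\sum_{|\alpha|\le m}\lambda(\alpha)=\tau_m-ac_m\ge0 .$$
By Lemma 3.1, all its means $\mu_m$ are nonnegative. The displayed sum vanishes for $m=n$, so $\mu_0=\dots=\mu_n=0$. Since $c_1=1$, this gives $\tau_1=a$.

Expanding the determinant $w_1$ along the entries with $\alpha=0$ shows that $\tau_1$ is attained at a tuple $(1,g_1,\dots,g_d)$. Thus $(dg_1\wedge\dots\wedge dg_d)^{c_n}/W_n(f)$ has valuation zero. It lies in $S$ by (3.1), so it is a unit of $S$. Hence $g_1,\dots,g_d\in R$ are étale coordinates at every height one prime of $S$.

The Hasse derivatives with respect to the $g_i$ preserve the localizations of $S$ at these primes. By normality they preserve $S$. Taylor expansion followed by evaluation at $y$ gives a local homomorphism $\hat S\to k[[z]]$ sending $g_i-g_i(y)$ to $z_i$. It is surjective. By analytic normality $\hat S$ is a domain of dimension $d$, so the map is an isomorphism. Thus $S$ is regular and has a regular system of parameters in $R$. ∎

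## 4. Proof of Theorem B

**Part (2).** Here $Y=X$. If $\pi_n^{-1}(y)$ is finite, then $y\in U_n$ by Lemma 2.2. So $y$ is a smooth point by Proposition 3.2.

**Part (1).** If $X$ is smooth, $\pi_n$ is an isomorphism. Conversely, assume that $\operatorname{char}k=0$ and $\pi_n$ is an isomorphism. Then $U_n=Y$ and $P_n(R)$ is projective. Hence $M_n(R)$ generates $M_n(B)$ for every ring $R\subset B\subset K$.

*Step 1: $\nu$ is unramified in codimension one.*

Let $O$ be the local ring of a prime divisor of $Y$, with valuation $v$, uniformizer $t$ and residue field $\kappa$. Choose $u_2,\dots,u_d\in R$ whose residues form a transcendence basis of $\kappa$. We use the étale coordinates $x=(t,u)$, and put $\theta=t\partial_t$. The semigroup $\Gamma=v(R\setminus0)$ has finite complement in $\mathbb N$.

Let $0\ne D\in M_n(R)$. Write $D=\sum_{l+|\beta|\le n}a_{l\beta}\theta^l\partial_u^\beta$, and let $s=-\min v(a_{l\beta})$. We claim that $s\le n$. Consider
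$$\Phi(i)=\sum_{l,\beta}\overline{t^sa_{l\beta}}\ i^l\,\partial_u^\beta\in\mathrm{Diff}(\kappa).$$
This is a nonzero polynomial in $i$ of degree at most $n$. For $g_0\in O$, the element $t^{s-i}D(t^ig_0)$ lies in $O$ and has residue $\Phi(i)\bar g_0$.

Suppose $i\in\Gamma$ and $i-s\notin\Gamma$. Choose a unit $g_0\in O$ with $t^ig_0\in R$. For every monomial $u^\gamma$, the element $D(t^ig_0u^\gamma)\in R$ cannot have valuation $i-s$. So the differential operator $\Phi(i)\circ\bar g_0$ kills all monomials in $\bar u$. This forces $\Phi(i)=0$.

If $s>0$, the least element of $\Gamma$ in each residue class modulo $s$ is such an $i$. Then $\Phi$ has at least $s$ roots, which proves the claim.

The coefficient of $\partial_t^n$ in $D$ is $t^na_{n,0}$, and it lies in $O$ by the claim. So $z_1^n$ pairs into $O$ with all of $M_n(O)$. This means $z_1^n\in P_n(O)$. Applying Lemma 2.3 repeatedly with $\rho=\partial_t$ gives $z_1\in P_1(O)$, and hence $dt\in O\cdot dR$. Since $u_i\in R$, the module $\Omega_{O/k}$ is generated by $dR$, as required.

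*Step 2: $\nu$ is an isomorphism.*

By Step 1 and Proposition 3.2, $Y$ is smooth and $\nu$ is unramified. At each $y\in Y$ we can choose étale coordinates in $R$. Then $P_n(\mathcal O_{Y,y})=\bigoplus_{|\alpha|\le n}\mathcal O_{Y,y}z^\alpha$. So the operators of $M_n(R)$ preserve $\mathcal O_{Y,y}$ and generate $\mathrm{Diff}^{\le n}(\mathcal O_{Y,y})$.

Suppose $y\ne y'$ lie over the same point $o\in X$. The surjections from $\hat{\mathcal O}_{X,o}$ to $\hat{\mathcal O}_{Y,y}$ and $\hat{\mathcal O}_{Y,y'}$ correspond to two different analytic branches. Their kernels $\mathfrak p$ and $\mathfrak p'$ are distinct minimal primes.

By continuity, $M_n(R)$ acts compatibly on these three completions. It therefore preserves $\mathfrak p'$, and also the image of $\mathfrak p'$ in $\hat{\mathcal O}_{Y,y}\cong k[[x]]$. This image is then a nonzero proper ideal stable under all $\partial_i$, which is impossible in characteristic zero.

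So $\nu$ is finite, injective and unramified, hence a closed immersion. Therefore $X=Y$ is smooth. ∎

## 5. The normalization is smooth on $U_n$ for large $n$

Let $y$ be a point of a normal $\mathbb Q$-Gorenstein complex variety $Y$ of dimension $d$. For a prime divisor $E$ over $Y$, write $A(E)$ for its log discrepancy. If $E$ has centre $y$, put
$$L_E(m)=\dim_{\mathbb C}\mathcal O_{Y,y}/\{g:\operatorname{ord}_Eg\ge m\},\qquad \operatorname{vol}(E)=\limsup_{m\to\infty}\frac{d!\,L_E(m)}{m^d}.$$

**Theorem (Liu–Xu).** *If $Y$ is klt at $y$ and $A(E)^d\operatorname{vol}(E)\ge d^d$ for every prime divisor $E$ over $Y$ with centre $y$, then $Y$ is smooth at $y$.*

Indeed, by Li–Xu [LiX] (see [LX, Thm. 2.3]), the infimum of these numbers is the normalized volume of $y\in Y$. By [LX, Thm. 1.6], the normalized volume is at most $d^d$, with equality exactly at smooth points.

We return to the normalization $Y$ of an arbitrary $X$.

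**Proposition 5.1.** *If $k=\mathbb C$, then $U_n\subset Y_{\rm sm}$ for all $n\gg0$.*

*Proof.* Otherwise some irreducible component of $\operatorname{Sing}Y$ meets $U_n$ for all $n$ in an infinite set $I$ of positive integers. The $U_n$ are open and $\mathbb C$ is uncountable. So some singular point $y$ lies in $U_n$ for all $n\in I$. Below, $n\to\infty$ in $I$, and $f$ denotes the tuple chosen for $y$ and $n$.

Put $\Delta_n=\operatorname{div}W_n(f)$ on $\operatorname{Spec}S$. By Lemma 2.1,
$$c_nK_Y\sim\Delta_n,\qquad 0\le\frac{\Delta_n}{c_n}\le\frac{d+1}{n}\operatorname{div}h .$$
The components of $\operatorname{div}h$ span a finite-dimensional subspace of $\mathrm{Cl}(S)\otimes\mathbb Q$. In this subspace the constant sequence $[K_Y]=[\Delta_n/c_n]$ tends to zero. Hence $K_Y$ and $\Delta_n$ are $\mathbb Q$-Cartier at $y$.

Let $E$ be a prime divisor on a smooth model over $Y$ whose centre contains $y$. Put $v=\operatorname{ord}_E$. Choose étale coordinates $x$ at the generic point of $E$, with $v(x_1)=1$. By the definition of discrepancy,
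$$0\le v(w_n(f))=c_n(A(E)-1)+v(\Delta_n),\qquad 0\le v(\Delta_n)\le N_nv(h)=o(c_n). \tag{5.1}$$
Letting $n\to\infty$ gives $A(E)\ge1$. So $Y$ is canonical, and in particular klt, at $y$.

Now suppose $E$ has centre $y$. The operators $x_1^{\alpha_1}\partial^{[\alpha]}$ do not lower $v$. Therefore
$$c_nA(E)+v(\Delta_n)=v\big(x_1^{c_n}w_n(f)\big)\ge\sum_iv(f_i). \tag{5.2}$$
We may replace $f$ by a basis of its $\mathbb C$-span adapted to the filtration by $v$. Then at most $L_E(m)$ of the $f_i$ have $v(f_i)<m$.

Fix $V>\operatorname{vol}(E)$. There is a constant $C$ with $L_E(m)\le Vm^d/d!+C$ for all $m$. Since $N_n\sim n^d/d!$ and $c_n\sim n^{d+1}/(d+1)!$, we obtain
$$\sum_iv(f_i)=\sum_{m\ge1}\#\{i:v(f_i)\ge m\}\ \ge\sum_{1\le m\le nV^{-1/d}}\big(N_n-L_E(m)\big)\ \ge\ \big(dV^{-1/d}+o(1)\big)c_n .$$
With (5.1) and (5.2), this gives $A(E)\ge dV^{-1/d}$. Letting $V$ decrease to $\operatorname{vol}(E)$ gives $A(E)^d\operatorname{vol}(E)\ge d^d$. By the Liu–Xu theorem $y$ is smooth, a contradiction. ∎

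## 6. The map $\varphi_n$ is an immersion for large $n$

**Proposition 6.1.** *Assume $\operatorname{char}k=0$. For all $n\gg0$, the differential $d\varphi_n$ is injective at every point of $U_n\cap Y_{\rm sm}$.*

*Proof.* Cover $Y_{\rm sm}$ by finitely many affine open sets $\operatorname{Spec}B$ that have étale coordinates $x_1,\dots,x_d\in\tilde R$. It suffices to treat one of them.

*Choice of constants.* If $D\in M_m(B)$, then $D\circ h$ sends every monomial in $x$ into $B$. So $D\circ h$ has coefficients in $B$. It follows that the principal symbols $\sigma(D)$ of the operators in $\bigcup_mM_m(B)$ span a graded $B[\xi]$-submodule of $h^{-1}B[\xi]$.

This submodule is finitely generated. Choose operators $Q_1=1,Q_2,\dots,Q_r$ in $\bigcup_mM_m(B)$ whose symbols generate it. Let $q_i$ be the order of $Q_i$, and let $q=\max q_i$. Induction on $m$ gives
$$M_m(B)=\sum_{|\alpha|+q_i\le m}B\,\partial^\alpha Q_i. \tag{6.1}$$
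The modules $M_m(B)$, and hence their symbols, commute with localization of $B$.

Let $H$ bound the order of vanishing of $h$ at all points of $\operatorname{Spec}B$. Take $n$ so large that
$$n\ge q+H,\qquad (H+1)N_{n-q}>HN_n. \tag{6.2}$$

Fix $y\in U_n\cap\operatorname{Spec}B$, and translate the $x_i$ so that they vanish at $y$. Write $\operatorname{ord}$ for the order of vanishing at $y$, extended to a valuation of $K$. Put $w=w_n(f)\in S$. The basis $D_1,\dots,D_{N_n}$ of $M_n(S)$ has determinant $1/w$ with respect to the $\partial^\alpha$, up to a nonzero constant.

The ring $S$ is factorial. Let $p\in S$ be a least common denominator of the coefficients of all the $\sigma(Q_i)$, and put $e=\operatorname{ord}p$. Since $p\mid h$, we have $e\le H$. So (6.2) gives
$$(e+1)N_{n-q}>eN_n,\qquad eN_{n-q}>(e-1)N_n. \tag{6.3}$$

*Step 1: $\operatorname{ord}w\le eN_n$.*

Let $O$ be the localization of $S$ at a height one prime, with valuation $v$. Choose a basis of $M_n(O)$ adapted to the filtration by order. All its symbols lie in $p^{-1}O[\xi]$, so its determinant has valuation at least $-N_nv(p)$. Hence $v(w)\le N_nv(p)$. As this holds for every height one prime, $w$ divides $p^{N_n}$.

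*Step 2: we have*
$$\operatorname{ord}w\ge eN_{n-q},\qquad \operatorname{ord}(Dg)\ge\operatorname{ord}g-n-e\quad\text{for } D\in M_n(S),\ g\in K. \tag{6.4}$$

Let $v$ be either $\operatorname{ord}$ or the valuation of a height one prime of $S$. In both cases $v(\partial_la)\ge v(a)-1$ for $a\in K$. For $D=\sum a_\beta\partial^\beta\ne0$, define
$$\operatorname{wt}_vD=\max_\beta\big(|\beta|-v(a_\beta)\big).$$
Then $v(Dg)\ge v(g)-\operatorname{wt}_vD$. Call the largest $\beta$ attaining this maximum, in degree-lexicographic order, the *leading index* of $D$.

Let $\varepsilon_l$ be the $l$-th unit vector. The coefficient of $\partial^\beta$ in $\partial_l\circ D$ is $a_{\beta-\varepsilon_l}+\partial_la_\beta$. So composing with $\partial_l$ on the left adds $1$ to the weight and $\varepsilon_l$ to the leading index.

Fix $i$, and let $\gamma$ be the leading index of $Q_i$, so that $|\gamma|\le q_i$. The operators $\partial^\alpha Q_i$ with $|\alpha|\le n-q$ have leading indices $\alpha+\gamma$. Add the operators $\partial^\beta$ for the remaining indices with $|\beta|\le n$. This gives operators $T_\beta\in M_n(S)$, one with each leading index $\beta$, $|\beta|\le n$.

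Choose $t\in K$ with $v(t)=1$. In the coefficient matrix of the $T_\beta$, multiply the row of $T_\beta$ by $t^{\operatorname{wt}_vT_\beta}$ and the column of $\partial^{\beta'}$ by $t^{-|\beta'|}$. The new entries have nonnegative valuation, and the reduced matrix is triangular with nonzero diagonal. So the original determinant has valuation
$$\sum_\beta\big(|\beta|-\operatorname{wt}_vT_\beta\big)=-\big(\operatorname{wt}_vQ_i-|\gamma|\big)N_{n-q}.$$
This determinant lies in $w^{-1}S$. Hence
$$v(w)\ge(\operatorname{wt}_vQ_i-q_i)\,N_{n-q}. \tag{6.5}$$

First let $v$ belong to a prime factor of $p$. By the choice of $p$, some $Q_i$ has $\operatorname{wt}_vQ_i\ge q_i+v(p)$. So $p^{N_{n-q}}$ divides $w$, which gives the first inequality of (6.4).

Next let $v=\operatorname{ord}$. Then (6.5), Step 1 and (6.3) give
$$\operatorname{wt}_{\rm ord}Q_i\le q_i+e\quad\text{for all }i. \tag{6.6}$$
Together with (6.1), this gives the second inequality of (6.4).

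*Step 3: for some $i$, the polynomial $p\,\sigma(Q_i)\in S[\xi]$ is nonzero modulo the maximal ideal of $S$.*

Suppose not. Then all coefficients of order $n$ derivatives in the operators $D_l$ have $\operatorname{ord}\ge1-e$. Let $O$ be the valuation ring of $\operatorname{ord}$, and let $O[z]_m$ denote the forms of degree $m$. The $D_l$ are a dual basis for $P_n(O)$, so
$$x_1^{e-1}O[z]_n\subset P_n(O).$$

The derivation $\rho=\sum_l(x_l/x_1)\partial_l$ preserves $O$. Indeed, it is the first partial derivative in the coordinates $x_1,x_2/x_1,\dots,x_d/x_1$ on the blowup of $y$. The map
$$\sum_l\frac{x_l}{x_1}\frac{\partial}{\partial z_l}:O[z]_m\to O[z]_{m-1}$$
is surjective, because an $O$-linear change of variables turns it into $\partial/\partial z_1$.

By Lemma 2.3 and descending induction, $x_1^{e-1}O[z]_m\subset P_m(O)$ for all $m\le n$. So for each $|\alpha|\le n$, the module $P_n(O)$ contains an element $x_1^{e-1}z^\alpha+(\text{terms of higher degree})$. Taking the determinant gives $\operatorname{ord}w\le(e-1)N_n$. This contradicts (6.3) and (6.4).

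Fix such an $i$. Write $Q=Q_i$, and let $0\ne b\in k[\xi]$ be the reduction of $p\,\sigma(Q)$.

*Step 4: injectivity of $d\varphi_n$.*

Suppose $\delta\ne0$ is a constant linear combination of the $\partial_l$ whose value at $y$ is killed by $d\varphi_n$. Let $g\in R$ have $\operatorname{ord}g\ge n+e+1$. By (6.4), $(D_lg)(y)=0$ for all $l$. By (2.1), $D_lg\in\mathcal O_{\varphi_n(y)}$, so also $(\delta D_lg)(y)=0$. The formula $D=\sum D(f_l)D_l$ and the Leibniz rule now give
$$(\delta Dg)(y)=0\qquad\text{for all }D\in M_n(S). \tag{6.7}$$

Apply this to $g=hF$, where $F\in k[x]$ is any form of degree
$$s=n+e+1-\operatorname{ord}h\ \ge\ q+1,$$
and to $D=\partial^\alpha Q$ with $|\alpha|=n-q_i$. It follows that the homogeneous component of degree $n-q_i$ of the Taylor series of $\delta Q(hF)$ is zero.

For $a\in K^\times$, let $a^\circ\in k(x)$ be its initial form, a homogeneous rational function of degree $\operatorname{ord}a$. Write $Q=\sum a_\beta\partial^\beta$, and put
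$$Q^\circ=\sum_{|\beta|-\operatorname{ord}a_\beta=q_i+e}a_\beta^\circ\,\partial^\beta,\qquad \Lambda=\delta\circ Q^\circ\circ h^\circ .$$
By (6.6), the homogeneous component just mentioned is $\Lambda(F)$. So $\Lambda$ kills every form of degree $s$. On the other hand, by Step 3, $\Lambda$ has order $q_i+1$ and principal symbol
$$\sigma(\Lambda)=\frac{h^\circ(x)}{p^\circ(x)}\,\delta(\xi)\,b(\xi)\ne0 .$$

Suppose $d\ge2$. Infinitely many hyperplanes $\{\ell=0\}$ through the origin of $k^d$ satisfy $\delta(\ell)b(\ell)\ne0$. So one of them contains a point $a\ne0$ at which the coefficients of $\Lambda$ are regular and $h^\circ p^\circ\ne0$. Choose a linear form $\ell'$ with $\ell'(a)=1$. For $F=\ell^{\,q_i+1}(\ell')^{s-q_i-1}$ we get
$$\Lambda(F)(a)=(q_i+1)!\ \sigma(\Lambda)(a,\ell)\ne0,$$
a contradiction.

Suppose $d=1$. The map $\varphi_n$ is an isomorphism over $X_{\rm sm}$, so only finitely many $y$ need to be considered. Up to scalars, $\Lambda$ depends only on $y$ and $i$, and not on $n$. By homogeneity, $\Lambda(x^s)$ is a power of $x$ times $\chi(s)$, where $\chi$ is a nonzero polynomial. For $n$ large, $s$ is not a root of any of these finitely many polynomials. This is again a contradiction. ∎

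## 7. Proof of Theorem A

The formation of $\mathrm{Nash}_n(X)$, its smooth locus and the quasi-finite locus of $\pi_n$ commutes with extension of algebraically closed ground fields. The variety $X$ descends to a countable algebraically closed field, which embeds in $\mathbb C$. So we may assume $k=\mathbb C$. Using a finite affine cover, we may also assume that $X$ is affine.

Choose $n_0$ so that Lemma 2.2 and Propositions 5.1 and 6.1 apply to all $n\ge n_0$. Let $\zeta\in\mathrm{Nash}_n(X)$ be isolated in its fibre. By Lemma 2.2, $\zeta=\varphi_n(y)$ for some $y\in U_n$. By Proposition 5.1, $Y$ is smooth at $y$. By Proposition 6.1, $d\varphi_n$ is injective at $y$. Lemma 2.2 then gives $\mathcal O_\zeta=\mathcal O_{Y,y}$, which is regular.

Assertion (2) follows at once. Assertion (1) follows because the positive-dimensional fibres of a proper birational morphism of varieties lie over a closed set of codimension at least two. ∎

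**Example.** Assertion (2) applies to many varieties that are not products of curves. In characteristic zero, let $B=k[t,u_2,\dots,u_d]$ and let $p\in B$ be any polynomial monic in $t$. Put
$$R=\{g\in B:\partial_tg\in pB\}.$$
This ring contains $k[u,\int_0^tp\,dt]$ and $p^2B$. So it is finitely generated, with normalization $B$.

Write $x=(t,u)$. The $N_n$ operators $\partial_u^\beta$ for $|\beta|\le n$ and $\partial^\alpha\circ p^{-1}\partial_t$ for $|\alpha|\le n-1$ lie in $M_n(B)$. Evaluate them on the elements $u^\beta$ and $\int_0^tp\,x^\alpha\,dt$ of $R$, with the same index ranges. The resulting matrix is block triangular, with nonzero constant determinant.

Hence $P_n(B)$ is free. So $\varphi_n$ is defined everywhere, and $\pi_n$ is finite for every $n$. Theorem A gives $\mathrm{Nash}_n(\operatorname{Spec}R)=\mathbb A^d$ for $n\gg0$. Here the normalization ramifies along the hypersurface $p=0$, which may be arbitrarily singular. For a product of curves, the ramification locus has normal crossings.
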